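\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}\,}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\sF{{\cal F}}
\def\wh{\widehat}
\def\angel#1{{\langle #1\rangle}}

\begin{document}

\title{A sticky point and time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Bass's theorem that the equation for
Brownian motion with a sticky point has neither pathwise uniqueness nor a
strong solution. Reversing time shows that the position of a solution,
conditioned on the driving Brownian motion, has a bounded density away from
the sticky point. Both assertions follow.
\end{abstract}

\section{Introduction}

Let $W$ be a Brownian motion on the line. The equation
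\begin{equation}\label{sde}
X_t=x+\int_0^t 1_{(X_s\ne 0)}\,dW_s
\end{equation}
does not say how long $X$ lingers at the origin. One can prescribe this by
fixing $\gamma\in(0,\infty)$ and requiring that $X$ have speed measure
$$m(dy)=dy+\gamma\delta_0(dy).$$
The law of $(X,W)$ is then determined. Does $W$ determine the path of $X$?

Bass \cite[Theorems 8.1 and 8.2]{Bass} showed that it does not: for $x=0$
pathwise uniqueness fails, which is his main result, and there is no strong
solution. He drives two different non-degenerate approximations of
\eqref{sde} by one Brownian motion, identifies their weak limits, and shows
by a series of crossing and occupation time estimates that the limits
separate with positive probability.

We prove both theorems by a symmetry argument, with no approximation and no
computation of a conditional law. Give $X_0$ the infinite distribution $m$.
The process $X$ is then reversible. The difference $W-X$ is an independent
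Brownian motion run only while $X$ is at $0$, so the pair consisting of $X$
and the increments of $W$ is reversible too. Now $X_0$ is independent of
$W$. Reversing time, $X_t$ is also independent of $W$, and it has
distribution $m$. Since $m$ puts mass $\gamma$ on the starting point $0$,
the solution started there satisfies
\begin{equation}\label{idea}
\P(X_t\in dy\mid W)\le \gamma^{-1}m(dy).
\end{equation}
The right side has no atom other than $0$. So two solutions that are
conditionally independent given $W$ can agree at time $t$ only by both
being $0$. In particular they separate at once, with probability one.

The analogous equation on the half-line was shown to have no strong
solution by Chitashvili \cite{Chit}. For that equation Warren \cite{W1}
found the law of $X_t$ given $W$ explicitly, using the Ray--Knight theorem,
and in \cite{W2} he studied couplings of two solutions. Hajri,
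\c{C}a\u{g}lar, and Arnaudon \cite{HCA} rederived his formula by means of
stochastic flows of kernels. That formula is the closest precedent for
\eqref{idea}, as the half-line version of the bound can be read off from
it. On the whole line, Engelbert and Peskir \cite{EP} proved Bass's results
independently, with the speed measure replaced by a condition on local
time. Can and \c{C}a\u{g}lar \cite{CC} computed the law of $X_t$ given the
single variable $W_t$.

Independence of the position and the noise under an invariant measure is
familiar from Tsirelson's equation (see \cite{ES}). It also appears,
together with reversibility, in the measure preserving flows of Le Jan and
Raimond \cite[Section 5]{LR}. What we believe to be new is its use, in
combination with the atom of $m$, to prove Bass's theorem.

Section \ref{S:prelim} lists the textbook facts we use. Sections
\ref{S:speed} and \ref{S:law} describe the law of a solution. Their content
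is known from \cite{Bass,EP}, and we include short proofs so as to take
nothing from those papers. Section \ref{S:rev} contains the time reversal,
and Section \ref{S:PU} deduces the two theorems.

\section{Preliminaries}\label{S:prelim}

Filtrations satisfy the usual conditions and Brownian motions start at $0$.
We write $C=C[0,\infty)$, and $\mu$ is Wiener measure on $C$. Besides
It\^o's formula and L\'evy's theorem, we use three classical facts.

\medskip\noindent\emph{Local time} \cite[Section VI.1]{RY}. The local time
at $0$ of a continuous local martingale $X$ is the continuous increasing
process
$$\ell_t(X)=\lim_{\varepsilon\to0}\frac1{2\varepsilon}
\int_0^t1_{(|X_s|<\varepsilon)}\,d\angel{X}_s ,$$
and $|X|-\ell(X)$ is a local martingale. The set $\{s:X_s=0\}$ carries
$d\ell(X)$ and is null for $d\angel{X}$. If $X_t=x+B_{\angel{X}_t}$ with
$B$ a Brownian motion, a change of variables gives
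$\ell_t(X)=\ell_{\angel{X}_t}(x+B)$.

\medskip\noindent\emph{Knight's theorem}
\cite[Theorems V.1.9 and V.1.10]{RY}. If $M$ and $N$ are continuous local
martingales started at $0$ and $\angel{M,N}=0$, then on an extension of the
probability space there are independent Brownian motions $B$ and $B'$ with
$M_t=B_{\angel{M}_t}$ and $N_t=B'_{\angel{N}_t}$.

\medskip\noindent\emph{Symmetry of one-dimensional diffusions}
\cite[Sections 4.11, 5.1, and 5.2]{IM}. Given a Brownian motion $B$, let
$\beta$ be the inverse of the continuous strictly increasing function
$\alpha_u=u+\gamma\ell_u(x+B)$, and put
\begin{equation}\label{tc}
X_t=x+B_{\beta_t}.
\end{equation}
The laws $\P^x$ of these processes form the regular diffusion on natural
scale with speed measure $m$. As for every such diffusion, the transition
function is symmetric with respect to the speed measure:
$m(dx)\,p_t(x,dy)=m(dy)\,p_t(y,dx)$. Applying this to each factor in a
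finite dimensional distribution gives, for every $t$,
\begin{equation}\label{sym}
(X_{t-s})_{s\le t}\ \mbox{ and }\ (X_s)_{s\le t}\
\mbox{ have the same law under }\int m(dx)\,\P^x .
\end{equation}
Here and below, ``law'' under a $\sigma$-finite measure means image
measure.

\section{Speed measure and local time}\label{S:speed}

We use the definition in \cite{Bass}, which does not assume the Markov
property. For $a<y<b$ let
$$G_{[a,b]}(y)=\int_{[a,b]}\frac{2(y\wedge z-a)(b-y\vee z)}{b-a}\,m(dz),$$
and let $G_{[a,b]}(y)=0$ otherwise. A continuous local martingale $X$
\emph{has speed measure $m$} if, for all finite stopping times $S$ and all
Borel functions $a\le b$ on $\R$, the time
$\tau=\inf\{t>S:X_t\notin[a(X_S),b(X_S)]\}$ satisfies
\begin{equation}\label{speed}
\E[\tau-S\mid\sF_S]=G_{[a(X_S),b(X_S)]}(X_S)\qquad\mbox{a.s.}
\end{equation}

The next lemma turns this into a property of the paths, one that does not
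refer to the filtration. Martingale characterizations of this kind go back
to Arbib \cite{Arbib}.

\begin{lemma}\label{L:clock}
A continuous local martingale $X$ with $X_0=x$ has speed measure $m$ if and
only if, almost surely,
\begin{equation}\label{clock}
\angel{X}_t+\gamma\ell_t(X)=t,\qquad t\ge0.
\end{equation}
In that case $d\angel{X}_t=1_{(X_t\ne0)}\,dt$, and $X$ does not vanish
identically on any interval $[0,\varepsilon]$.
\end{lemma}

\begin{proof}
Let $\varphi(y)=y^2+\gamma|y|$. The process
$\varphi(X)-\angel{X}-\gamma\ell(X)$ is a local martingale, so
\eqref{clock} holds exactly when $M_t=\varphi(X_t)-t$ is a local
martingale. Also, for $a<b$ and $y\in[a,b]$,
\begin{equation}\label{green}
G_{[a,b]}(y)=\frac{b-y}{b-a}\,\varphi(a)+\frac{y-a}{b-a}\,\varphi(b)
-\varphi(y),
\end{equation}
since both sides vanish at the endpoints and have second derivative $-2m$.

Suppose $X$ has speed measure $m$. Let $\tau$ be the exit time from
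$[-R,R]$, where $R>|x|$. Taking $S=0$ in \eqref{speed} shows
$\E\tau<\infty$. Taking $S=t\wedge\tau$ and using \eqref{green} shows
$$M_{t\wedge\tau}=\varphi(R)-\E[\tau\mid\sF_{t\wedge\tau}],$$
which is a martingale. As $R$ is arbitrary, $M$ is a local martingale.

Conversely, suppose $M$ is a local martingale, and let $S,a,b,\tau$ be as
in \eqref{speed}. Both sides of \eqref{speed} vanish when
$X_S\notin[a(X_S),b(X_S)]$. So it suffices to work, for each $n$, on the
$\sF_S$-measurable event where $-n\le a(X_S)\le X_S\le b(X_S)\le n$. There
$X$ is bounded between times $S$ and $\tau$. Optional stopping at
$(S+u)\wedge\tau$, with $u\to\infty$, gives $\tau<\infty$ and
$$\E[\tau-S\mid\sF_S]=\E[\varphi(X_\tau)\mid\sF_S]-\varphi(X_S),
\qquad \E[X_\tau\mid\sF_S]=X_S.$$
Since $X_\tau\in\{a(X_S),b(X_S)\}$, these identities and \eqref{green}
give \eqref{speed}.

Finally, integrating $1_{(X_t\ne0)}$ against \eqref{clock} gives the
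formula for $d\angel{X}$. If $X$ vanished on $[0,\varepsilon]$, we would
have $\angel{X}_\varepsilon=\ell_\varepsilon(X)=0$, contrary to
\eqref{clock}.
\end{proof}

\section{The law of a solution}\label{S:law}

By a \emph{solution started at $x$} we mean a pair $(X,W)$ on a filtered
probability space such that $W$ is a Brownian motion for the filtration,
$X$ is a continuous martingale with speed measure $m$, and \eqref{sde}
holds.

\begin{proposition}\label{P:law}
For each $x$ there is a solution started at $x$. For any such solution, $X$
has law $\P^x$ and, on an extension of the probability space,
\begin{equation}\label{rep}
W_t=X_t-X_0+B'_{A_t},\qquad A_t=\int_0^t1_{(X_s=0)}\,ds,
\end{equation}
where $B'$ is a Brownian motion independent of $X$.
\end{proposition}

\begin{proof}
Define $X$ by \eqref{tc}. The $\beta_t$ are bounded stopping times for $B$,
so $X$ is a continuous martingale in the time-changed filtration and
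$\angel{X}=\beta$. The identity $\alpha_{\beta_t}=t$ is \eqref{clock}.
Adjoin an independent Brownian motion $V$ to the filtration and set
$$W_t=X_t-x+\int_0^t1_{(X_s=0)}\,dV_s.$$
By Lemma \ref{L:clock}, $X$ has speed measure $m$ and
$d\angel{X}_t=1_{(X_t\ne0)}\,dt$. Hence $\angel{W}_t=t$, so $W$ is a
Brownian motion, and $1_{(X_t\ne0)}\,dW_t=1_{(X_t\ne0)}\,dX_t=dX_t$.

Now let $(X,W)$ be any solution started at $x$, and put
$$N_t=W_t-(X_t-x)=\int_0^t1_{(X_s=0)}\,dW_s.$$
Then $\angel{N}=A$ and $\angel{X,N}=0$. By Knight's theorem,
$X_t=x+B_{\angel{X}_t}$ and $N_t=B'_{A_t}$ with $B$ and $B'$ independent.
Equation \eqref{clock} now reads $\alpha_{\angel{X}_t}=t$, that is,
$\angel{X}=\beta$. So $X$ is the function of $B$ given by \eqref{tc}. It
therefore has law $\P^x$ and is independent of $B'$.
\end{proof}

Thus all solutions started at $x$ have the same law on $C\times C$. We call
it $\Q^x$.

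\section{Time reversal}\label{S:rev}

Let $\Q^m=\int m(dx)\,\Q^x$.

\begin{theorem}\label{T:rev}
For each $t>0$, the law of $(W,X_t)$ under $\Q^m$ is $\mu\times m$.
Consequently, if $(X,W)$ is a solution started at $0$ and $\Psi$ is a
non-negative Borel function on $C\times\R$, then
\begin{equation}\label{key}
\E[\Psi(W,X_t);\,X_t\ne0]\le\frac1\gamma\int_C\int_\R\Psi(w,y)\,dy\,\mu(dw).
\end{equation}
\end{theorem}

\begin{proof}
Restrict all paths to $[0,t]$ for the moment, and put
$$\wh X_s=X_{t-s},\qquad \wh W_s=W_{t-s}-W_t.$$
By \eqref{rep},
$$\wh W_s=\wh X_s-\wh X_0+\big(B'_{A_{t-s}}-B'_{A_t}\big).$$
Given $X$, the term in parentheses is a continuous centered Gaussian
process in $s$, with independent increments and variance
$$A_t-A_{t-s}=\int_0^s1_{(\wh X_r=0)}\,dr.$$
Comparing with \eqref{rep}, we see that the conditional law of $\wh W$
given $\wh X$ and that of $W$ given $X$ are described by one and the same
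kernel. By \eqref{sym}, $\wh X$ and $X$ have the same law under $\Q^m$.
Hence so do $(\wh X,\wh W)$ and $(X,W)$.

In particular, $(W,X_t)$ has the same law as $(\wh W,\wh X_t)=(\wh W,X_0)$.
Under $\Q^x$ we have $X_0=x$, and $\wh W$ is a Brownian motion on $[0,t]$.
So this law is the product of Wiener measure on $C[0,t]$ and $m$.

Under each $\Q^x$, the increments of $W$ after time $t$ form a Brownian
motion independent of $(X_s,W_s)_{s\le t}$. The first assertion therefore
holds for the whole path of $W$. Inequality \eqref{key} follows because
$\gamma\Q^0\le\Q^m$ and $m$ is Lebesgue measure on $\R\setminus\{0\}$.
\end{proof}

\section{Failure of pathwise uniqueness}\label{S:PU}

The first theorem contains \cite[Theorem 8.1]{Bass}, which asserts that
the two solutions differ with positive probability. The coupling is that of
Yamada and Watanabe \cite{YW}.

\begin{theorem}\label{T:PU}
Some filtered probability space carries a Brownian motion $W$ and
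continuous martingales $X$ and $Y$, each started at $0$ and having speed
measure $m$, such that both $(X,W)$ and $(Y,W)$ satisfy \eqref{sde} and
$$\P\big(\inf\{t>0:X_t\ne Y_t\}=0\big)=1.$$
\end{theorem}

\begin{proof}
Let $K(w,d\xi)$ be a regular conditional law of $X$ given $W=w$ under
$\Q^0$. Let $(W,X,Y)$ be the coordinates on $C^3$ under the measure
$$\P(dw,d\xi,d\eta)=\mu(dw)\,K(w,d\xi)\,K(w,d\eta),$$
and use the filtration generated by all three. Both $(X,W)$ and $(Y,W)$
have law $\Q^0$.

We first make the routine check that these pairs are solutions for this
filtration. Let $f,g,h$ be bounded Borel functions on $C$ that depend only
on the path up to time $s$. Let $H$ be a bounded Borel function of the
increments of $W$ after time $s$. Under $\Q^0$ those increments are
independent of $(X_r,W_r)_{r\le s}$. Hence $Kf(W)=\E[f(X)\mid W]$ is a.s.\
a function of $(W_r)_{r\le s}$, and so is $Kg(W)$. Therefore
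$$\E[f(X)g(Y)h(W)H]=\E[Kf(W)\,Kg(W)\,h(W)H]=\E[f(X)g(Y)h(W)]\;\E H,$$
so $W$ is a Brownian motion for the joint filtration. Given this,
\eqref{sde} and \eqref{clock} are properties of the law of a pair, and so
they hold for $(X,W)$ and $(Y,W)$. Thus $X$ and $Y$ are martingales, and
they have speed measure $m$ by Lemma \ref{L:clock}.

Now fix $t>0$ and let $\Psi(w,y)=K(w,\{\xi:\xi_t=y\})$. This is a Borel
function, and for each $w$ it vanishes for all but countably many $y$. By
conditional independence and \eqref{key},
$$\P(X_t=Y_t\ne0)=\E[\Psi(W,X_t);\,X_t\ne0]=0.$$
So, almost surely, $X_t\ne Y_t$ at every rational $t$ for which $X_t\ne0$.
By Lemma \ref{L:clock} and continuity, there are arbitrarily small such
$t$.
\end{proof}

The second theorem is \cite[Theorem 8.2]{Bass}.

\begin{theorem}\label{T:strong}
If $(X,W)$ is a solution started at $0$, then $X$ is not measurable with
respect to the completed $\sigma$-field generated by $W$. In particular,
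there is no strong solution.
\end{theorem}

\begin{proof}
Otherwise, for each $t>0$ there is a Borel function $F_t$ on $C$ with
$X_t=F_t(W)$ a.s. Taking $\Psi(w,y)=1_{(y=F_t(w))}$ in \eqref{key} gives
$\P(X_t\ne0)=0$. By continuity $X$ is identically $0$, which contradicts
Lemma \ref{L:clock}.
\end{proof}

\end{document}
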